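# Which two-stage method is the best for variable selection? A sharp limit for thresholded polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-stage variable selection method estimates the regression coefficients and then thresholds the estimate. Wang, Weng and Maleki compared such methods when the first stage is a bridge estimator. We allow any first stage whose coordinates are polynomials or rational functions of the data, of degree up to $p^{1/1000}$, with no condition on coefficients or moments. For Gaussian design with $n/p\to\delta$, we prove that with high probability no such method improves, at any threshold, on the Neyman–Pearson curve of a scalar Gaussian channel. Apart from countably many noise levels, this is the channel of Bayes approximate message passing (AMP), and first stages of bounded degree approach the curve. The result follows from a lower bound for every bounded loss and every rule whose decision boundary lies in an algebraic hypersurface of low degree. Earlier low-degree evidence for the optimality of AMP concerns expected squared error and does not cover thresholding.

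## 1 Introduction

### 1.1 Motivation and problem statement

Consider the linear model
$$y=X\beta+w,\qquad X\in\mathbb R^{n\times p},$$
with $\beta$ sparse. A two-stage variable selection (TVS) method computes an estimate $\hat\beta(X,y)$ and selects $\{j:|\hat\beta_j|\ge s\}$. When $n$, $p$ and the number of signals are proportional, errors are unavoidable. A method is then judged by its trade-off between the false discovery proportion (FDP) and the true positive proportion (TPP).

Wang, Weng and Maleki [WWM] computed this trade-off for bridge estimators. They found that a smaller mean square error in the first stage gives a better trade-off, and that the best bridge exponent changes with the noise and the sparsity. Their comparison leads to a broader question.

> *Among all first stages of moderate complexity, which one selects variables best, and what trade-off does it achieve?*

The expected answer is Bayes AMP, which is conjectured to be optimal among polynomial-time estimators [CM, Conjecture 1.1]. The usual rigorous substitute for polynomial time is the class of low-degree polynomials. However, low-degree estimation bounds concern expected squared error, and such bounds do not control a TVS method.

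There are two reasons. The second moment of a polynomial of degree $d$ can be carried by an event of probability $e^{-cd}$, so a polynomial with large expected error may be accurate with high probability. Also, multiplication by a positive polynomial changes the moments of a polynomial without changing its sign. A lower bound for variable selection has to treat polynomial threshold functions directly.

### 1.2 Our contribution

We determine the limit of such procedures.

1. Suppose that the decision about each coordinate changes only across an algebraic hypersurface of degree $O(p^{1/1000})$. Then, for every bounded loss, the average loss is with high probability at least the Bayes risk of an explicit scalar channel, up to $o(1)$ (Theorem 3.1).
2. This gives one FDP–TPP curve below which no polynomial or rational first stage can go, even with a data-dependent threshold (Theorem 3.2).
3. The bounds are attained with bounded degree, apart from countably many noise levels (Theorem 3.3).

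The main step is a pointwise inequality. It says that, outside an event of probability $e^{-n^c}$, no low-degree polynomial vector is better aligned with the noise than the AMP residual is. We prove it by induction on the degree.

### 1.3 Related work

Trade-off curves are known for the LASSO [SBC] and for thresholded bridge estimators [WWM], and bounds are known for SLOPE [BKRS]. Empirical Bayes post-processing of the LASSO is studied in [HW]. Bayes AMP is at least as accurate as convex penalized least squares, under a technical condition on the penalty [CM], and as first-order methods with a bounded number of iterations [CMW].

Low-degree estimation bounds were introduced in [SW]; see [Wei] for a survey. For rank-one matrix estimation, AMP is optimal in expected squared error among polynomials of constant degree [MW], of growing degree [Li], and of degree $o(n)$ [FJSW]. The last result has a much larger degree range than ours, but it concerns a different model and does not cover thresholding. For sparse regression, low-degree bounds for detection appear in [BEHSWZ].

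Lower bounds against polynomial threshold functions are known for testing in non-Gaussian component analysis [DKLP]. The failure of certain symmetric statistics is derived from low-degree testing bounds in [HKKLMT]. We know of no earlier bound against polynomial threshold functions that matches the exact risk of an efficient estimator.

Several tools are borrowed. Lemma B.1 is a form of Kane's strong anticoncentration [Kan], and norms built from all derivatives at a point appear in [OST, KM]. We also use the cavity method, second-order Stein identities as in [BZ], Maurey's sampling argument, the Bhattacharyya bound, and the Poincaré inequality for mixtures [CCN].

## 2 Our asymptotic framework and some preliminaries

### 2.1 Asymptotic framework

Let $n,p\to\infty$ with $n/p\to\delta\in(0,\infty)$. The following variables are independent:
$$X_{ij}\sim N(0,1/n),\qquad w_i\sim N(0,\sigma^2),\qquad \beta_j\sim p_B=(1-\epsilon)\delta_0+\epsilon p_G .$$
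Here $\sigma>0$ and $\epsilon\in(0,1)$ are fixed, and $p_G$ is a fixed law on $[-M,M]\setminus\{0\}$. We write $B\sim p_B$ and $G\sim p_G$, and $Z$ is an independent standard normal variable.

For a first stage $\hat\beta$, let $\mathrm{FDP}(s)$ be the fraction of nulls in $\{j:|\hat\beta_j|\ge s\}$. Let $\mathrm{TPP}(s)$ be the fraction of all non-nulls that this set contains.

### 2.2 Rules with algebraic decision boundaries

**Definition 2.1.** A rule $a(X,y)$ with values in a finite set has *boundary degree at most $d$* if it is locally constant on $\{f\neq0\}$ for some nonzero polynomial $f(X,y)$ of degree at most $d$.

This class contains the sign of any polynomial of degree $d$. It also contains any function of the signs of several polynomials whose degrees sum to at most $d$. The polynomials may depend on $n,p,p_B,\sigma$, and their coefficients are unrestricted. The values of the rule on the components of $\{f\ne0\}$ are arbitrary.

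### 2.3 The scalar benchmark

Put $\mathrm{mmse}(\tau)=\mathbb E(B-\mathbb E[B\mid B+\tau Z])^2$ and
$$\tau_*=\sup\{\tau>0:\ \tau^2<\sigma^2+\mathrm{mmse}(\tau)/\delta\}.$$
Let $\tau_{\rm AMP}$ be the largest solution of $\tau^2=\sigma^2+\mathrm{mmse}(\tau)/\delta$. It is the limiting effective noise level of Bayes AMP.

For $\sigma<\sigma'$ we have $\tau_*(\sigma)\le\tau_{\rm AMP}(\sigma)\le\tau_*(\sigma')$. Hence $\tau_*=\tau_{\rm AMP}$ for all but countably many $\sigma$.

For a finite set $\mathcal A$ and a bounded measurable loss $\ell:\mathcal A\times\mathbb R\to\mathbb R$, define
$$\mathcal L(\tau)=\inf_{a:\mathbb R\to\mathcal A}\mathbb E\,\ell(a(B+\tau Z),B).$$
This function is continuous and nondecreasing in $\tau$. The Neyman–Pearson curve of the scalar channel is
$$A_\tau(\zeta)=\min\{\mathbb E\phi(\tau Z):\ 0\le\phi\le1,\ \mathbb E\phi(G+\tau Z)\ge\zeta\},\qquad
\mathrm{FDP}_\tau(\zeta)=\frac{(1-\epsilon)A_\tau(\zeta)}{(1-\epsilon)A_\tau(\zeta)+\epsilon\zeta}.$$
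The function $A_\tau$ is convex and continuous on $[0,1]$.

## 3 Our main contribution

### 3.1 How well can a low-degree rule decide?

**Theorem 3.1.** *Let $a_1,\dots,a_p$ be $\mathcal A$-valued rules of boundary degree $O(p^{1/1000})$, uniformly in the coordinate. For every bounded measurable loss $\ell$ and every $\kappa>0$,*
$$\mathbb P\Big(\frac1p\sum_{j=1}^p\ell(a_j(X,y),\beta_j)<\mathcal L(\tau_*)-\kappa\Big)\to0 .$$

The proof is in Appendices C and D.

### 3.2 The best first stage for variable selection

**Theorem 3.2.** *Let each $\hat\beta_j$ be a ratio of two polynomials in $(X,y)$ of degree $O(p^{1/1000})$, uniformly in $j$. Fix $\zeta_0,\kappa>0$. With probability tending to one:*

*(i) $\mathrm{FDP}(s)\ge\mathrm{FDP}_{\tau_*}(\mathrm{TPP}(s))-\kappa$ for all $s\ge0$ such that $\mathrm{TPP}(s)\ge\zeta_0$;*

*(ii) $p^{-1}\|\hat\beta-\beta\|^2\ge\mathrm{mmse}(\tau_*)-\kappa$.*

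Part (i) holds for all thresholds at once. It therefore covers any data-driven threshold, and even one chosen with knowledge of $\beta$.

**Theorem 3.3.** *Fix $\kappa>0$.*

*(i) For each loss $\ell$, there are rules of bounded boundary degree whose average loss is at most $\mathcal L(\tau_{\rm AMP})+\kappa$, with probability tending to one.*

*(ii) For each $\zeta\in(0,1)$, there is a TVS method with a polynomial first stage of bounded degree whose $(\mathrm{TPP},\mathrm{FDP})$ is within $\kappa$ of $(\zeta,\mathrm{FDP}_{\tau_{\rm AMP}}(\zeta))$, with probability tending to one.*

Both theorems are proved in Appendix E. The first stage in Theorem 3.3 is a polynomial approximation of Bayes AMP and runs in time $O(np)$.

**Remark 3.1.** The single number $\tau_*$ governs both estimation and selection. In this sense, the link between the two tasks that [WWM] found for bridge estimators persists at the optimum of the present class.

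**Remark 3.2.** When the fixed point equation has several solutions, the Bayes risk of the linear model can be strictly below $\mathrm{mmse}(\tau_*)$; see [RP, BKMMZ] and the examples in [CM]. In that regime Theorem 3.2 shows a limit on the class of procedures, rather than a lack of information in the data.

## 4 Discussion

**What is not proved.** Theorem 3.1 is a lower bound for a class of rules. It does not settle the conjecture in [CM] for all polynomial-time algorithms. The proof uses independent Gaussian design entries and Gaussian noise with $\sigma>0$.

**The degree.** The exponent $1/1000$ is not optimized. It covers all polylogarithmic degrees, which are the customary proxy for polynomial time. We do not know whether the theorem holds up to degree $o(p)$.

## 5 Conclusion

Thresholding does not allow a low-degree first stage to escape the limit set by state evolution. Outside a countable set of noise levels, the best FDP–TPP trade-off in this class is the Neyman–Pearson curve of the Bayes AMP channel.

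# Supplementary material

## A Organization

Appendix B collects notation and Gaussian tools. Appendix C proves the pointwise inequality, Proposition C.1. Appendix D deduces Theorem 3.1. Appendix E proves Theorems 3.2 and 3.3.

## B Preliminaries

### B.1 Notation

Fix $\tau_0>0$ with $\tau_0^2<\sigma^2+\mathrm{mmse}(\tau_0)/\delta$. Choose $\tau_0<\tau_1<\tau_2$ such that
$$\tau_2^2<\sigma^2+\mathrm{mmse}(\tau_0)/\delta. \tag{B.1}$$
Constants $C,c$ depend only on these fixed quantities and on the model parameters. We take $n$ large. All $o(1)$ terms are uniform over the polynomials, degrees and coordinates involved. Set
$$D=\lceil p^{1/900}\rceil,\quad\Lambda=D^{20}\asymp n^{1/45},\quad\eta=D/\Lambda^2,\quad R=\Lambda^3,\quad L=\Lambda^9,\quad K=\Lambda^{11}.$$

Let $g=\sqrt nX$, with columns $\xi_1,\dots,\xi_p$, and let $z=(g,y)$. Write $\nabla$ for the gradient in $z$ and $\nabla_j$ for the gradient in $\xi_j$. The norm $\|\cdot\|$ is Euclidean, also for tensors. The standard Gaussian measure on $\mathbb R^n$ is $\gamma$, and $\mathbf Z\sim\gamma$. Put
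$$u=\frac{w}{\sigma^2\sqrt n},\qquad u_j=\frac{y-X_{-j}\beta_{-j}}{\sigma^2\sqrt n},\qquad\mathcal F_j=\sigma\big(y,(\xi_k,\beta_k)_{k\ne j}\big).$$

Polynomials in $z$ may take values in any finite-dimensional Euclidean space. A *field* is an $n$-tuple $H=(H_i)_{i\le n}$ of polynomials with values in the same space. We write $H\cdot u=\sum_iu_iH_i$ and $\operatorname{div}H=\sum_i\partial_{y_i}H_i$.

### B.2 Jets

For a polynomial $f$ of degree at most $D$, define its *jet* by
$$Jf(z)=\big(\eta^{|\nu|/2}\,\partial^\nu f(z)/\sqrt{\nu!}\,\big)_{|\nu|\le D},\qquad\text{so that}\qquad\|Jf\|^2=\sum_{k}\frac{\eta^k}{k!}\|\nabla^kf\|^2,$$
where $\nu$ ranges over multi-indices. The map $J$ is linear and commutes with derivatives.

We have $\|\nabla Jf\|^2=\eta^{-1}\sum_kk\,\eta^k\|\nabla^kf\|^2/k!$. If $f\not\equiv0$, then $Jf$ never vanishes. Hence, at every point,
$$\|\nabla Jf\|\le\Lambda\|Jf\|,\qquad\big\|\nabla\log\|Jf\|\big\|\le\Lambda,\qquad\big\|\nabla(Jf/\|Jf\|)\big\|\le\Lambda. \tag{B.2}$$

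### B.3 Gaussian tools

Given $\beta$, the variables $g_{i0}:=w_i/\sigma$ and $g_{ij}$, $j\ge1$, are independent standard normals. Let $\tilde\partial_{ij}$ and $\tilde\nabla$ denote derivatives in these variables. On functions of $z$,
$$\tilde\partial_{i0}=\sigma\partial_{y_i},\qquad\tilde\partial_{ij}=\partial_{g_{ij}}+n^{-1/2}\beta_j\partial_{y_i}\quad(j\ge1).$$
Since $\sigma>0$ and $\|\beta\|^2\le Cn$, we have $c\|\nabla F\|\le\|\tilde\nabla F\|\le C\|\nabla F\|$.

**Lemma B.1.** *Let $f\not\equiv0$ be a scalar polynomial of degree at most $D$. Put $t=D^9$ and*
$$\mathcal R_f=\{z:\ f(z)\ne0,\ \|\nabla^kf(z)\|\le t^k|f(z)|\text{ for all }k\}.$$
*Then $\mathbb P(z\notin\mathcal R_f)\le CD^{-5/2}$.*

*Proof.* Condition on $\beta$. Let $x$ be the vector of underlying Gaussians and $x'$ an independent copy.

For a nonzero scalar polynomial $F$ of degree at most $D$, let $q(\theta)=F(x\cos\theta+x'\sin\theta)$. For each $\theta$, the ratio $q'/q$ has the law of $x'\cdot\tilde\nabla F/F$. Factoring the trigonometric polynomial $q$ gives $|q'/q|\le D+\sum_k|e^{i\theta}-\zeta_k|^{-1}$, with at most $2D$ terms. Taking square roots and averaging over $\theta$, we get
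$$\mathbb E|x'\cdot\tilde\nabla F/F|^{1/2}\le CD.$$

For vector-valued $F$, apply this to $\langle\lambda,F\rangle$ with $\lambda$ an independent standard Gaussian vector. Given $x$, the Paley–Zygmund inequality shows that, with probability at least $c$,
$$|\langle\lambda,x'\cdot\tilde\nabla F\rangle|\ge\|\tilde\nabla F\|/2\qquad\text{and}\qquad|\langle\lambda,F\rangle|\le C\|F\|.$$
Hence $\mathbb E(\|\nabla F\|/\|F\|)^{1/2}\le CD$, and $\mathbb P(\|\nabla F\|>t\|F\|)\le CD/\sqrt t$. Take a union bound over the nonzero $F=\nabla^kf$ with $k<D$. ∎

**Lemma B.2.** *Condition on $\beta$. For bounded Lipschitz vector-valued functions $F=(F_i)_{i\le n}$ of the underlying Gaussians,*
$$\mathbb E\Big\|\sum_i(g_{i0}F_i-\tilde\partial_{i0}F_i)\Big\|^2\le\mathbb E\|F\|^2+\mathbb E\|\tilde\nabla F\|^2, \tag{B.3}$$
$$\mathbb E\sum_{j=0}^p\Big\|\sum_i\tilde\partial_{ij}F_i\Big\|^2\le n\,\mathbb E\|F\|^2+\mathbb E\|\tilde\nabla F\|^2. \tag{B.4}$$

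*Proof.* Let $\tilde\partial_a^*=g_a-\tilde\partial_a$. For any set $I$ of variables, integration by parts gives
$$\mathbb E\Big\|\sum_{a\in I}\tilde\partial^*_aU_a\Big\|^2=\sum_{a\in I}\mathbb E\|U_a\|^2+\sum_{a,b\in I}\mathbb E\langle\tilde\partial_bU_a,\tilde\partial_aU_b\rangle .$$
The last sum is at most $\sum_{a,b\in I}\mathbb E\|\tilde\partial_bU_a\|^2$. This proves (B.3).

The operator $T$ with $(TF)_j=\sum_i\tilde\partial_{ij}F_i$ maps the $k$th Hermite chaos to the $(k-1)$st. Its adjoint is $(T^*U)_i=\sum_j\tilde\partial^*_{ij}U_j$. Apply the identity to each row $i$ and sum. For $U$ in the $(k-1)$st chaos, this gives
$$\mathbb E\|T^*U\|^2\le n\mathbb E\|U\|^2+\mathbb E\|\tilde\nabla U\|^2=(n+k-1)\mathbb E\|U\|^2.$$
So $T$ has squared norm at most $n+k$ on the $k$th chaos. Summing over $k$ gives (B.4). ∎

**Lemma B.3 (localization).** *Let $T$ be a locally Lipschitz function of a random vector with a density. Suppose that $\|\nabla T\|\le\Lambda'$ on $\{0\le T\le1\}$ and that $\mathbb P(T\ge1)\ge e^{-K}$. Then there is a Lipschitz function $\rho\ge0$, vanishing on $\{T\le0\}$, with*
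$$\mathbb E\rho^2=1,\qquad\rho^2\le1/\mathbb P(T\ge1),\qquad\mathbb E\|\nabla\rho\|^2\le eK^2\Lambda'^2.$$

*Proof.* Some integer $0\le i<K$ satisfies $\mathbb P(T\ge i/K)\le e\,\mathbb P(T\ge(i+1)/K)$. Normalize $\min(1,(KT-i)_+)$ in $L^2$. ∎

### B.4 The law of one column

Let $\mathcal E_j=\{|\sigma^2\|u_j\|^2-1|\le n^{-1/4}\}$. This event is in $\mathcal F_j$, and a chi-square bound gives $\mathbb P(\mathcal E_j^c)\le2e^{-c\sqrt n}$.

**Lemma B.4.** *On $\mathcal E_j$, the following hold conditionally on $\mathcal F_j$.*

*(i) The law of $(\beta_j,\xi_j)$ is within $Cn^{-1/4}$ in total variation of the law of $(B,Bu_j+\mathbf Z)$.*

*(ii) The event $\beta_j=0$ has probability at least $c$, and given this event $\xi_j\sim\gamma$.*

*(iii) Every Lipschitz vector-valued $F(z)$ satisfies $\mathrm{Var}(F\mid\mathcal F_j)\le C\,\mathbb E[\|\nabla_jF\|^2\mid\mathcal F_j]$.*

*Proof.* Put $q_b=1+b^2/(n\sigma^2)$. By Bayes' rule, given $\beta_j=b$, the column has law $P_b=N(bu_j/q_b,I/q_b)$. The density of $\beta_j$ with respect to $p_B$ is proportional to
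$$q_b^{-n/2}\exp\big(b^2\|u_j\|^2/(2q_b)\big)=1+O(n^{-1/4}).$$
The Kullback–Leibler divergence between $P_b$ and $N(bu_j,I)$ is $O(1/n)$. This proves (i) and (ii).

The means of the $P_b$ are bounded and their variances differ by $O(1/n)$, so $\chi^2(P_b\|P_{b'})\le C$. Hence $\|\mathbb E_bF-\mathbb E_{b'}F\|^2\le C\,\mathrm{Var}_{b'}F$. The law of total variance and the Gaussian Poincaré inequality give (iii). ∎

## C A pointwise bound on the alignment with the noise

### C.1 Roadmap

**Proposition C.1.** *Every field $H$ of degree at most $D$ satisfies*
$$\mathbb P\big(\|JH\cdot u\|>\|JH\|/\tau_0\big)\le3e^{-K/2}.$$

Section C.2 replaces $H\cdot u$ by the observable quantity $\operatorname{div}H/\sqrt n$. Section C.3 extends the inequality from single fields to mixtures with data-dependent coefficients. Section C.4 shows that the inequality for mixtures limits what can be learned from one column.

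Section C.5 carries out the induction. A field that violates the bound too often produces an estimate of $\beta$ that is too accurate. The column derivatives of that estimate have lower degree, so its accuracy contradicts the induction hypothesis.

### C.2 Stein's identity with high probability

**Lemma C.2.** *Let $\kappa=1/\tau_0-1/\tau_1$. Every field of degree at most $D$ satisfies*
$$\mathbb P\big(\|JH\cdot u-n^{-1/2}J\operatorname{div}H\|>\kappa\|JH\|\big)\le2e^{-K}.$$

*Proof.* Assume $H\not\equiv0$ and condition on $\beta$. Put
$$S=\frac{JH\cdot u-n^{-1/2}J\operatorname{div}H}{\|JH\|},\qquad T=\min\big(2\|S\|/\kappa-1,\ 3-\sigma\|u\|\big).$$
By Cauchy–Schwarz and (B.2), $\|J\operatorname{div}H\|\le\sqrt n\Lambda\|JH\|$. Using (B.2) again, $\|\tilde\nabla T\|\le C\Lambda^2$ on $\{T\ge0\}$.

Suppose that $\mathbb P(T\ge1)\ge e^{-K}$. Take $\rho$ from Lemma B.3, and apply (B.3) to $F=\rho JH/\|JH\|$. The product rule gives
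$$\sum_i(g_{i0}F_i-\tilde\partial_{i0}F_i)=\sigma\sqrt n\,\rho S-\sum_i\tilde\partial_{i0}\big(\rho/\|JH\|\big)JH_i .$$
The last sum has norm at most $C(\|\tilde\nabla\rho\|+\Lambda\rho)$. Hence $\kappa/2\le\|\rho S\|_{L^2}\le CK\Lambda^2/\sqrt n=o(1)$, a contradiction.

So $\mathbb P(T\ge1)<e^{-K}$. It remains to note that $\mathbb P(\sigma\|u\|>2)\le e^{-K}$. ∎

### C.3 Mixtures of fields

Fix $j$. Let $\mu$ be a probability measure on a Euclidean parameter space. Let $H^\theta$ be a measurable family of fields with values in a common space, none of which involves $\xi_j$. Define
$$\Delta_\mu=\sup_c\Big\{\Big\|\int c(\theta)JH^\theta(z)\cdot u_j\,d\mu\Big\|-\frac1{\tau_0}\Big\|\int c(\theta)JH^\theta(z)\,d\mu\Big\|\Big\},$$
where the supremum is over scalar functions $c$ with $\int c^2\|JH^\theta(z)\|^2d\mu\le1$. We have $0\le\Delta_\mu\le\|u_j\|$. By separability of $L^2(\mu)$, the variable $\Delta_\mu$ is $\mathcal F_j$-measurable.

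**Lemma C.3.** *Let $d\le D$ and $\pi\ge e^{-K}$. Suppose that every field of degree at most $d$ satisfies $\mathbb P(\|JH\cdot u\|>\|JH\|/\tau_0)\le\pi$. If all $H^\theta$ have degree at most $d$, then for a constant $C_1$,*
$$\mathbb P(\Delta_\mu>C_1L^{-1/2})\le3n^{5L}\pi.$$

*Proof.* Let $\Omega$ be the event that $\|u\|\le2/\sigma$, $\|\xi_j\|\le2\sqrt n$ and $\|z\|\le n^2$. Its complement has probability at most $Ce^{-cn}$. On $\Omega$ we have $\|u-u_j\|\le C/\sqrt n$.

Fix a realization in $\Omega$ with $\Delta_\mu>C_1L^{-1/2}$, and choose $c$ witnessing this inequality. Put $S=\int cJH^\theta d\mu$ and $\tilde c(\theta)=c(\theta)\|JH^\theta(z)\|$. Draw $\theta_1,\dots,\theta_L$ from $\mu$, independently of the data. With probability at least $1/2$ over this sample,
$$\Big\|\frac1L\sum_lc(\theta_l)JH^{\theta_l}(z)-S\Big\|\le\frac2{\sqrt L}\qquad\text{and}\qquad\frac1L\sum_l\tilde c(\theta_l)^2\le4 .$$

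We now round the coefficients. Discard the terms with $|\tilde c(\theta_l)|<1/n$. For the remaining terms, (B.2) and $\|z\|\le n^2$ give
$$e^{-n^3}\le|c(\theta_l)|\,\|JH^{\theta_l}(0)\|\le e^{n^3}.$$
Round each $c(\theta_l)\|JH^{\theta_l}(0)\|$ to a number $\pm e^{i/n}$ with $i$ an integer. These two operations change the sample average by at most $5/n$.

The result is $JH^*(z)$, where $H^*$ belongs to a set of at most $n^{5L}$ fields determined by the sample alone. If $C_1$ is large enough, then $\|JH^*\cdot u\|>\|JH^*\|/\tau_0$. A union bound given the sample yields
$$\tfrac12\,\mathbb P(\Omega,\ \Delta_\mu>C_1L^{-1/2})\le n^{5L}\pi. \qquad∎$$

### C.4 The one-column problem

Put $r=(\log n)^{-2}$. For $x\in\mathbb R^n$, let $\mu_x$ be the law of $(l,\theta)$, where $l$ is uniform on $\{0,\dots,\lfloor\log n\rfloor\}$ and
$$\theta=lr\,x+\sqrt{1-l^2r^2}\,\mathbf Z.$$

**Lemma C.4.** *Let $\mathbf f$ be a vector-valued polynomial on $\mathbb R^n$ with $\|\nabla\mathbf f\|\le\Lambda\|\mathbf f\|$. Let $\mathbf e$ be a unit vector, and let $v\in\mathbb R^n$ satisfy $\|v\|\le2/\sigma$. Suppose there is a function $\Delta$ with $\int\Delta^2d\gamma\le C/L$ such that, for all $x$ and all scalar functions $c(l,\theta)$,*
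$$\Big\|\int c\,\partial_v\mathbf f(\theta)\,d\mu_x\Big\|\le\frac1{\tau_0}\Big\|\int c\,\nabla\mathbf f(\theta)\,d\mu_x\Big\|+\Delta(x)\Big(\int c^2\|\nabla\mathbf f(\theta)\|^2d\mu_x\Big)^{1/2}. \tag{C.1}$$
*Then*
$$\mathbb E\min\big(\|\mathbf f(Bv+\mathbf Z)-B\mathbf e\|,\,3R\big)^2\ge\mathrm{mmse}(\tau_0)-o(1).$$

*Proof.* Suppose that, along a sequence of instances, the left side converges to a limit below $\mathrm{mmse}(\tau_0)$. In particular it is bounded. In this proof, constants may also depend on the fixed integers $k,m$.

*Step 1: truncation.* Let $\chi=\min(1,(2-\|\mathbf f\|/R)_+)$, $\mathbf h=\chi\mathbf f$ and $\mathcal T=\{\|\mathbf f\|\ge R\}$. Since $R\ge2M$, for $|b|\le M$ we have
$$\|\mathbf h-b\mathbf e\|\le\min(\|\mathbf f-b\mathbf e\|,3R).$$
The atom of $B$ at zero therefore gives $\int\|\mathbf h\|^2d\gamma\le C$. It also gives $\gamma(\mathcal T)\le C/R^2$. The gradient bound on $\mathbf f$ implies
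$$\|\chi\nabla\mathbf f\|\le2\Lambda R,\qquad\|\nabla\mathbf h-\chi\nabla\mathbf f\|\le4\Lambda R\,\mathbf 1_{\mathcal T}. \tag{C.2}$$

Put $\Phi(x)=\mathbb E\,\mathbf h(x+\mathbf Z)$ and $N_{k,m}(b)=\|\nabla^k\partial_v^m\Phi(bv)\|$. Parseval's identity gives $\|\nabla^k\Phi(0)\|\le C\sqrt{k!}$, with $C$ independent of $k$. Expand in $b$ around zero and use $(i+m+q)!\le3^{i+m+q}\,i!\,m!\,q!$. This gives
$$N_{i,m}(b)\le C_m2^i\sqrt{i!}\qquad\text{for all } i\ge0,\ |b|\le M. \tag{C.3}$$

*Step 2: one derivative at a time.* We claim that, for fixed $k,m$ and uniformly in $|b|\le M$,
$$N_{k,m+1}(b)\le N_{k+1,m}(b)/\tau_0+o(1). \tag{C.4}$$
Define
$$W_s(x)=\partial_b^m\,\mathbb E\nabla\mathbf h\big(bv+sx+\sqrt{1-s^2}\,\mathbf Z\big),\qquad W=r^{-k}\sum_{l=0}^k(-1)^{k-l}\binom kl W_{lr}.$$
In $L^2(\gamma)$, the $i$th Hermite component of $W_s$ has norm $s^iN_{i+1,m}/\sqrt{i!}$. That of $W_s\cdot v$ has norm $s^iN_{i,m+1}/\sqrt{i!}$.

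The sum $\sum_l(-1)^{k-l}\binom kl l^i$ vanishes for $i<k$, equals $k!$ for $i=k$, and is at most $2^kk^i$ in absolute value. Together with (C.3), this yields
$$\|W\|_{L^2(\gamma)}=\sqrt{k!}\,N_{k+1,m}+O(r),\qquad\|W\cdot v\|_{L^2(\gamma)}=\sqrt{k!}\,N_{k,m+1}+O(r). \tag{C.5}$$

A Gaussian change of measure gives
$$W_s(x)=\mathbb E\big[\lambda_s(\mathbf Z)\,\nabla\mathbf h(sx+\sqrt{1-s^2}\,\mathbf Z)\big],\qquad
\lambda_s=\partial_b^m\exp\Big(\frac{b\,v\cdot\mathbf Z}{\sqrt{1-s^2}}-\frac{b^2\|v\|^2}{2(1-s^2)}\Big).$$
For $s^2\le1/6$, every moment of $\lambda_s$ is bounded.

Let $W'$ be obtained from $W$ by replacing $\nabla\mathbf h$ with $\chi\nabla\mathbf f$ in this formula. Let $P_s(x)$ be the probability that $sx+\sqrt{1-s^2}\,\mathbf Z\in\mathcal T$. Hypercontractivity gives $\|P_s\|_{L^2(\gamma)}\le\gamma(\mathcal T)^{1/(1+s^2)}\le\gamma(\mathcal T)^{6/7}$. By (C.2) and Hölder's inequality,
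$$\|W-W'\|_{L^2(\gamma)}\le Cr^{-k}\Lambda R\max_{l\le k}\|P_{lr}^{7/8}\|_{L^2(\gamma)}\le Cr^{-k}\Lambda R\,\gamma(\mathcal T)^{3/4}\le Cr^{-k}\Lambda^{-1/2}=o(1).$$

For each $x$, the tensor $W'(x)$ has the form $\int c\,\nabla\mathbf f\,d\mu_x$. By (C.2), its coefficient satisfies
$$\Big(\int c^2\|\nabla\mathbf f\|^2d\mu_x\Big)^{1/2}\le C(\log n)r^{-k}\Lambda R.$$
Since $\Lambda R/\sqrt L=\Lambda^{-1/2}$, inequality (C.1) gives $\|W'\cdot v\|_{L^2(\gamma)}\le\|W'\|_{L^2(\gamma)}/\tau_0+o(1)$. With (C.5), this proves (C.4).

*Step 3: a scalar estimator.* Put $\varphi_n(b)=\langle\Phi(bv),\mathbf e\rangle$. Iterating (C.4) gives $|\varphi_n^{(k)}(b)|\le\tau_0^{-k}N_{k,0}(b)+o(1)$. Parseval's identity gives
$$\mathbb E\|\mathbf h(bv+\mathbf Z)-b\mathbf e\|^2=\|\Phi(bv)-b\mathbf e\|^2+\sum_{k\ge1}N_{k,0}(b)^2/k!.$$
The functions $\varphi_n$ are entire, and $|\varphi_n^{(k)}(0)|\le C(2/\sigma)^k\sqrt{k!}$. So a subsequence converges locally uniformly on $\mathbb C$ to an entire function $\varphi$. By Fatou's lemma,
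$$\mathbb E\Big[(\varphi(B)-B)^2+\sum_{k\ge1}\frac{\tau_0^{2k}}{k!}\varphi^{(k)}(B)^2\Big]<\mathrm{mmse}(\tau_0). \tag{C.6}$$

Because $B$ has an atom at zero, the Hermite series
$$\psi(x)=\sum_k\frac{\tau_0^k\varphi^{(k)}(0)}{k!}\mathrm{He}_k(x/\tau_0)$$
converges in $L^2(N(0,\tau_0^2))$. It satisfies $\mathbb E\psi(b+\tau_0Z)=\varphi(b)$ for every $b$.

The variable $\psi(b+\tau_0Z)$ lies in $L^q$ for $q<2$, and $\mathbb E[\psi(b+\tau_0Z)\mathrm{He}_k(Z)]=\tau_0^k\varphi^{(k)}(b)$. Hermite coefficients determine a function in $L^q$ for $q>1$. Hence the left side of (C.6) equals $\mathbb E(\psi(B+\tau_0Z)-B)^2$. This contradicts the definition of $\mathrm{mmse}$. ∎

### C.5 Proof of Proposition C.1

We prove by induction on $d\le D$ that every nonzero field of degree at most $d$ satisfies
$$\mathbb P\big(\|J\operatorname{div}H\|\ge\sqrt n\|JH\|/\tau_1\big)\le e^{-K}n^{7Ld}. \tag{C.7}$$
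By Lemma C.2, (C.7) implies the hypothesis of Lemma C.3 in degree $d$, with $\pi=3e^{-K}n^{7Ld}$. Since $7LD\log n\le K/2$, the case $d=D$ proves the proposition.

For $d=0$ the divergence vanishes. Assume (C.7) for $d-1$, and suppose that a field $H$ of degree $d$ violates it. Put
$$\alpha=\operatorname{div}H,\qquad f_j=-\sqrt n\sum_i\partial_{g_{ij}}H_i.$$
These polynomials have degree at most $d-1$, and $\alpha\not\equiv0$.

*Step 1: localization.* Apply Lemma B.3 to
$$T=\frac{\log\big(\tau_2\|J\alpha\|/(\sqrt n\|JH\|)\big)}{\log(\tau_2/\tau_1)},$$
which is $C\Lambda$-Lipschitz by (B.2). We obtain a function $\rho(z)$ with
$$\mathbb E\rho^2=1,\qquad\rho^2\le e^Kn^{-7Ld},\qquad\mathbb E\|\nabla\rho\|^2\le C\Lambda^{24}.$$
Wherever $\rho>0$, we have $\|JH\|\le\tau_2\|J\alpha\|/\sqrt n$.

*Step 2: the rows.* Put
$$\mathbf e=\frac{J\alpha}{\|J\alpha\|},\qquad Q_j=\Big\|\frac{Jf_j}{\|J\alpha\|}-\beta_j\mathbf e\Big\|^2,\qquad F=\frac{\rho\,JH}{\|J\alpha\|}.$$
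Then $n\mathbb E\|F\|^2\le\tau_2^2$ and $\mathbb E\|\tilde\nabla F\|^2\le C\Lambda^{24}/n=o(1)$. Also,
$$\sum_i\tilde\partial_{i0}JH_i=\sigma J\alpha,\qquad\sum_i\tilde\partial_{ij}JH_i=n^{-1/2}(\beta_jJ\alpha-Jf_j)\quad(j\ge1).$$
Apply (B.4) to $F$ and average over $\beta$. The terms in which the derivative falls on $\rho/\|J\alpha\|$ have total norm at most $C(\|\nabla\rho\|+\Lambda\rho)/\sqrt n$, which is $o(1)$ in $L^2$. Therefore
$$\sigma^2+\frac1n\sum_j\mathbb E[\rho^2Q_j]\le\tau_2^2+o(1). \tag{C.8}$$

*Step 3: the normalizations barely depend on a typical column.* Put
$$\bar\rho_j=\mathbf 1_{\mathcal E_j}\mathbb E[\rho\mid\mathcal F_j],\qquad V=(\log\|J\alpha\|,\mathbf e),\qquad s_j^2=\mathrm{Var}(V\mid\mathcal F_j).$$
By Lemma B.4(iii) and the bound $pe^K\mathbb P(\mathcal E_j^c)=o(1)$,
$$\sum_j\mathbb E(\rho-\bar\rho_j)^2\le C\Lambda^{24}. \tag{C.9}$$
By (B.2), $\|\nabla V\|^2\le2\Lambda^2$. Use Lemma B.4(iii) again, together with $\bar\rho_j^2\le2\rho^2+2(\rho-\bar\rho_j)^2$. This gives
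$$\sum_j\mathbb E[\bar\rho_j^2s_j^2]\le C\sum_j\mathbb E\big[\bar\rho_j^2\|\nabla_jV\|^2\big]\le C\Lambda^{26}. \tag{C.10}$$

*Step 4: the columns.* Fix $j$. For $\theta\in\mathbb R^n$, define the field
$$H^\theta(z)=\big(\eta^{|\nu|/2}\,\partial^\nu\nabla_jf_j(g_{-j},\theta,y)/\sqrt{\nu!}\,\big)_\nu,$$
where $\nu$ ranges over the multi-indices of order at most $D$ in the variables of column $j$. This field has degree at most $d-1$ and does not involve $\xi_j$. Up to a fixed reindexing and zero entries, $JH^\theta(z)$ equals $\nabla_jJf_j(g_{-j},\theta,y)$.

Apply Lemma C.3 to this family and to each measure $\mu_x$. Let $\mathcal G_j\in\mathcal F_j$ be the event that $\gamma\{x:\Delta_{\mu_x}>C_1L^{-1/2}\}\le1/L$. By the induction hypothesis, Fubini's theorem and Markov's inequality,
$$\mathbb P(\mathcal G_j^c)\le9Ln^{5L}e^{-K}n^{7L(d-1)},\qquad\text{so}\qquad\mathbb E[\bar\rho_j^2;\mathcal G_j^c]\le9Ln^{-2L}=o(1). \tag{C.11}$$
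On $\mathcal E_j\cap\mathcal G_j$ we have $\int\Delta_{\mu_x}^2d\gamma(x)\le C/L$.

Condition on $\mathcal F_j$ in this event. Let $\bar\lambda=\exp\mathbb E[\log\|J\alpha\|\mid\mathcal F_j]$, and let $\bar{\mathbf e}$ be a unit vector nearest to $\mathbb E[\mathbf e\mid\mathcal F_j]$. Lemma C.4 applies to
$$\mathbf f(\theta)=Jf_j(g_{-j},\theta,y)/\bar\lambda,$$
with unit vector $\bar{\mathbf e}$ and $v=u_j$.

The quantity $\min(Q_j,9R^2)$ is $CR^2$-Lipschitz as a function of $V$, for fixed $Jf_j$ and $\beta_j$. The conditional mean distance from $V$ to $(\log\bar\lambda,\bar{\mathbf e})$ is at most $2s_j$. With Lemma B.4(i), we get
$$\mathbb E[\min(Q_j,9R^2)\mid\mathcal F_j]\ge\mathrm{mmse}(\tau_0)-o(1)-CR^2(s_j+n^{-1/4})\qquad\text{on }\mathcal E_j\cap\mathcal G_j.$$

Multiply by $\bar\rho_j^2$, take expectations and average over $j$. Replacing $\bar\rho_j^2$ by $\rho^2$ on the left costs at most $CR^2\|\rho-\bar\rho_j\|_{L^2}$ for each $j$. By (C.9)–(C.11) and Cauchy–Schwarz,
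$$\frac1p\sum_j\mathbb E[\rho^2Q_j]\ge\mathrm{mmse}(\tau_0)-o(1)-CR^2\big(\Lambda^{13}p^{-1/2}+n^{-1/4}\big).$$
The last term tends to zero, because $R^2\Lambda^{13}\asymp n^{19/45}$ and $R^2\asymp n^{6/45}$.

Combined with (C.8), this contradicts (B.1). All errors are uniform in $d$ and $H$, so one sufficiently large $n$ serves for the whole induction. ∎

## D Proof of Theorem 3.1

We may assume that $0\le\ell\le1$ and that every rule has boundary degree at most $D$. It suffices to prove the theorem with $\tau_0$ in place of $\tau_*$. Indeed, admissible values of $\tau_0$ approach $\tau_*$, and $\mathcal L$ is continuous.

### D.1 One coordinate

We first show that, uniformly in $j$,
$$\mathbb E\big(\mathcal L(\tau_0)-\mathbb E[\ell(a_j,\beta_j)\mid\mathcal F_j]\big)_+\to0. \tag{D.1}$$
Let $f$ be the polynomial associated with $a_j$. Given $\mathcal F_j$, regard $f$, $a_j$ and $\mathcal R_f$ as depending on the $j$th column $\theta$ alone. Put $\Upsilon=\gamma(\mathcal R_f^c)$. Lemmas B.1 and B.4(ii) give
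$$\mathbb E[\Upsilon;\mathcal E_j]\le CD^{-5/2}.$$

Apply Proposition C.1 and Lemma C.3 with $H^\theta=\nabla_jf(g_{-j},\theta,y)$ and $\mu=\gamma$. With probability tending to one, $\mathcal E_j$ holds and $\Delta_\gamma\le C_1L^{-1/2}$. We work on this event.

*Step 1: a short vector replaces $u_j$.* Put $h=\mathbf 1_{\mathcal R_f}\nabla_jf/f$, so that $\|h\|\le t$. For a function $s$ with $|s|\le1$, put $h_s=\int sh\,d\gamma$. The minimax theorem gives
$$\min_{\|v\|\le1/\tau_0}\int|h\cdot(u_j-v)|\,d\gamma=\sup_{|s|\le1}\big\{h_s\cdot u_j-\|h_s\|/\tau_0\big\}. \tag{D.2}$$

On $\mathcal R_f$, the entries of $JH^\theta$ other than $\nabla_jf$ have total squared norm at most
$$t^2f^2(e^{\eta t^2}-1)\le2\eta t^4f^2.$$
Take $c=s\mathbf 1_{\mathcal R_f}/f$ and $S=\int cJH^\theta d\gamma$. The order-zero entry of $S$ is $h_s$, and
$$\|S\|\le\|h_s\|+\sqrt{2\eta}\,t^2,\qquad\int c^2\|JH^\theta\|^2d\gamma\le2t^2.$$
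Hence $h_s\cdot u_j\le\|S\cdot u_j\|\le\|S\|/\tau_0+2t\Delta_\gamma$. Since $\eta=D^{-39}$ and $t=D^9$, the value in (D.2) is at most $CD^{-3/2}$.

Fix a minimizer $v$. Define
$$Y=\min\big(M|(u_j-v)\cdot\nabla_jf/f|,\ 2D^2\big),$$
with $Y=2D^2$ where $f=0$. Then
$$\int Y\,d\gamma\le CD^{-3/2}+2D^2\Upsilon. \tag{D.3}$$

*Step 2: the replacement rarely crosses the boundary.* Consider the segment
$$\theta_\lambda=\mathbf Z+Bv+\lambda B(u_j-v),\qquad 0\le\lambda\le1,$$
and the univariate polynomial $P(\lambda)=f(\theta_\lambda)$. Markov's inequality for polynomials states that $\max|P'|\le2D^2\max|P|$ on $[0,1]$. Therefore
$$\int_0^1|P'|\,d\lambda\le\max|P|\int_0^1Y(\theta_\lambda)\,d\lambda.$$
If $P\not\equiv0$ has a zero in $[0,1]$, the left side is at least $\max|P|$. So, whenever the segment meets $\{f=0\}$, we have $\int_0^1Y(\theta_\lambda)d\lambda\ge1$. This also holds if $P\equiv0$. If the segment avoids $\{f=0\}$, then $a_j$ is constant on it.

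Given $B$, the point $\theta_\lambda$ is a bounded shift of $\mathbf Z$. Its density with respect to $\gamma$ therefore has a bounded tenth moment. By Hölder's inequality and $Y\le2D^2$,
$$\mathbb P\big(a_j(Bu_j+\mathbf Z)\ne a_j(Bv+\mathbf Z)\mid\mathcal F_j\big)\le CD^{1/5}\Big(\int Y\,d\gamma\Big)^{9/10}.$$
By (D.3) and Jensen's inequality, the right side is bounded by a variable whose expectation, on the event under consideration, is $O(D^{-1/4})$.

*Step 3: the scalar channel.* The vector $v$ is fixed given $\mathcal F_j$. Observing $Bv+\mathbf Z$ is equivalent to observing $B$ in Gaussian noise of standard deviation $1/\|v\|\ge\tau_0$. Hence
$$\mathbb E[\ell(a_j(Bv+\mathbf Z),B)\mid\mathcal F_j]\ge\mathcal L(\tau_0).$$
Together with Step 2 and Lemma B.4(i), this proves (D.1).

### D.2 The average over coordinates

Let $f_i$ be the polynomial associated with $a_i$, and let $\mathbf 1_{a_i}\in\mathbb R^{\mathcal A}$ be the indicator vector of the decision. Put
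$$\Psi_i=\mathbf 1_{a_i}\,|f_i|/\|Jf_i\|.$$
This function vanishes on $\{f_i=0\}$, so it is $\Lambda$-Lipschitz by (B.2). Lemma B.1 gives $\mathbb E\|\Psi_i-\mathbf 1_{a_i}\|\le\eta t^2+CD^{-5/2}=o(1)$. Lemma B.4(iii) gives
$$\frac1p\sum_j\mathbb E\big\|\Psi_i-\mathbb E[\Psi_i\mid\mathcal F_j]\big\|^2\le C\Lambda^2/p+o(1)=o(1).$$

Define
$$T=\frac1p\sum_i\ell(a_i,\beta_i),\qquad T_j=\frac1p\sum_{i\ne j}\big\langle\mathbb E[\Psi_i\mid\mathcal F_j],\ \ell(\cdot,\beta_i)\big\rangle.$$
Then $T_j$ is $\mathcal F_j$-measurable, and $p^{-1}\sum_j\mathbb E|T-T_j|\to0$. Write $\mathcal L=\mathcal L(\tau_0)$. We obtain
$$\begin{aligned}
\mathbb E(\mathcal L-T)_+^2&=\frac1p\sum_j\mathbb E\big[(\mathcal L-T)_+\big(\mathcal L-\ell(a_j,\beta_j)\big)\big]\\
&=\frac1p\sum_j\mathbb E\big[(\mathcal L-T_j)_+\big(\mathcal L-\mathbb E[\ell(a_j,\beta_j)\mid\mathcal F_j]\big)\big]+o(1).
\end{aligned}$$
By (D.1), the last expression is at most $o(1)$. This proves the theorem. ∎

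## E Proofs of Theorems 3.2 and 3.3

### E.1 Proof of Theorem 3.2

(i) First consider selection rules $\phi_j\in\{0,1\}$ of boundary degree $O(p^{1/1000})$. Let FPP be the fraction of nulls selected. For $\lambda\ge0$, apply Theorem 3.1 to the loss
$$\ell(\phi,b)=\phi\Big(\frac{\mathbf 1\{b=0\}}{1-\epsilon}-\lambda\frac{\mathbf 1\{b\ne0\}}{\epsilon}\Big).$$
This gives $\mathrm{FPP}-\lambda\,\mathrm{TPP}\ge\min_\zeta\{A_{\tau_*}(\zeta)-\lambda\zeta\}-o_P(1)$. The function $A_{\tau_*}$ is convex and continuous, so finitely many supporting lines approximate it uniformly. Hence
$$\mathrm{FPP}\ge A_{\tau_*}(\mathrm{TPP})-o_P(1). \tag{E.1}$$

For a fixed index $i$, the rules $\mathbf 1\{|\hat\beta_j|\ge|\hat\beta_i|\}$ have boundary degree $O(p^{1/1000})$. To see this, clear denominators in $\hat\beta_j^2-\hat\beta_i^2$ and multiply by both denominators. If the difference vanishes identically, the rule is constant. Theorem 3.1 applies to arbitrary sequences of rules, so (E.1) holds uniformly in $i$.

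Now rank the coordinates by $|\hat\beta_j|$, and split the ranks into $m$ consecutive blocks of nearly equal size. Sample $m^2$ indices uniformly and independently of the data. With probability at least $1-me^{-m/2}$, every block contains a sampled index.

On this event, each set $\{j:|\hat\beta_j|\ge s\}$ differs in at most $2\lceil p/m\rceil$ elements from the empty set or from a set $\{j:|\hat\beta_j|\ge|\hat\beta_i|\}$ with $i$ sampled. Let $p\to\infty$ and then $m\to\infty$. This proves (E.1) uniformly in $s$.

When $\mathrm{TPP}\ge\zeta_0$, the FDP is, up to $o_P(1)$, a uniformly continuous function of $(\mathrm{FPP},\mathrm{TPP})$ that increases in FPP. Part (i) follows.

(ii) Clip $\hat\beta_j$ to $[-M,M]$, which cannot increase its error. Then round it to a fixed finite grid. The resulting rule has boundary degree $O(p^{1/1000})$. Apply Theorem 3.1 to the squared loss, and let the mesh of the grid tend to zero. ∎

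### E.2 Proof of Theorem 3.3

Given functions $\psi_k$, start from $\hat\beta^0=0$, $r^{-1}=0$ and $s_0^2=\sigma^2+\mathbb EB^2/\delta$. Define
$$r^k=y-X\hat\beta^k+c_kr^{k-1},\qquad U^k=\hat\beta^k+X^\top r^k,\qquad\hat\beta^{k+1}=\psi_k(U^k),$$
$$c_{k+1}=\delta^{-1}\mathbb E\psi_k'(B+s_kZ),\qquad s_{k+1}^2=\sigma^2+\delta^{-1}\mathbb E(\psi_k(B+s_kZ)-B)^2.$$
With posterior means as the $\psi_k$, the sequence $s_k$ decreases to $\tau_{\rm AMP}$. Polynomials are dense in $L^2$ of the law of $B+sZ$. We can therefore choose a number of steps $k$ and polynomials $\psi_0,\dots,\psi_{k-1}$ so that $s_k$ is as close to $\tau_{\rm AMP}$ as desired. The vector $U^k$ is then a polynomial of bounded degree.

We claim that the empirical law of $(U_j^k,\beta_j)$ converges weakly, in probability, to that of $(B+s_kZ,B)$. By [BM, Theorem 1], this holds for Lipschitz $\psi_k$ when $c_{k+1}$ is replaced by $\delta^{-1}p^{-1}\sum_j\psi_k'(U_j^k)$. We pass to polynomials by truncation.

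First, all moments of $U_j^k$ are bounded. Polynomials of bounded degree in our independent variables are hypercontractive: their $L^q$ norms are bounded by constant multiples of their $L^2$ norms [MOO]. Thus tightness of $p^{-1}\|U^k\|^2$ implies that its mean is bounded. By exchangeability and hypercontractivity, every moment of $U_j^k$ is then bounded. Since $\|X\|_{\rm op}=O_P(1)$, tightness passes to $p^{-1}\|U^{k+1}\|^2$, and induction applies.

Next, multiply each $\psi_k$ by a smooth cutoff at scale $A$, and run the iteration of [BM]. As $A\to\infty$, its limiting coefficients and variances converge to $c_k$ and $s_k^2$. We show by induction that its iterates approach ours in normalized $\ell_2$ distance, in probability, as $p\to\infty$ and then $A\to\infty$.

The linear steps preserve this closeness. After a nonlinear step, the two outputs are close in empirical measure, by continuity. Both have bounded empirical fourth moments, so they are close in normalized $\ell_2$ distance as well. This proves the claim.

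For (i), approximate the scalar Bayes rule by a step function with finitely many jumps $x_1,\dots,x_m$, and apply it to $U_j^k$. Its boundary lies in the zero set of $\prod_l(U_j^k-x_l)$. The claim gives convergence of the average loss. If $\ell$ is discontinuous in $b$, approximate it in $L^1(p_B)$ by continuous functions and use the law of large numbers for the $\beta_j$.

For (ii), the likelihood ratio $\mathbb E\exp(Gx/\tau^2-G^2/(2\tau^2))$ is strictly convex in $x$. The Neyman–Pearson rejection region is therefore the complement of an interval. It equals a set $\{|x-x_0|\ge s\}$, or is a limit of such sets. Use the first stage $U_j^k-x_0$ with threshold $s$. ∎
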